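# Imaginary vectors and the Littlewood–Richardson rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal B^*$ be the dual canonical basis of a quantum unipotent coordinate ring of symmetric type. We prove that if the product of two elements of $\mathcal B^*$ is, up to one power of $q$, a sum of elements of $\mathcal B^*$, then it decomposes like the tensor product of two irreducible representations of a semisimple group. Neither factor has to be real.

## Introduction

Let $\mathfrak g$ be a symmetric Kac–Moody algebra, let $w$ be an element of length $\ell$ of its Weyl group, and let $\mathcal B^*$ be the dual canonical basis of $A_q(\mathfrak n(w))$. For $\mathfrak g$ of type ADE and $w=w_0$, this algebra is $\mathbb C_q[U^-]$. We write the basis elements as $b_g$, where $g\in\mathbb Z^\ell$ is a linear function of the Lusztig datum.

Two basis elements are *multiplicative* if their product lies in $\mathcal B^*$ up to a power of $q$. Berenstein and Zelevinsky [BZ] conjectured that $q$-commuting elements are multiplicative. This led to Caldero's adapted algebras [C], which Caldero and Littelmann [CL] related to standard monomials. Leclerc [Le] disproved the conjecture by finding *imaginary* elements, that is, elements not multiplicative with themselves. Kang, Kashiwara, Kim and Oh [KKKO] proved that it holds as soon as one factor is *real*, that is, not imaginary.

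For two imaginary factors, the known results concern particular families. These include Leclerc's examples and their generalizations [BC, LP], imaginary Schur–Weyl duality in affine type [KM], and the coherent Satake category of $GL_n$ [CW, FF]. Every element $q$-commutes with itself, so a general statement needs another hypothesis. We call $b,b'$ *semi-multiplicative* if $bb'$ is a power of $q$ times a sum of elements of $\mathcal B^*$. For quiver Hecke modules this says exactly that the R-matrix is invertible. If one factor is real, it is equivalent to $q$-commutation.

We determine the shape of all such products (Theorem 13 gives a stronger, uniform statement). *If $b_g$ and $b_h$ are semi-multiplicative, then there are a semisimple group $H$, dominant weights $\lambda,\mu$ and an embedding $\iota$ of the root lattice of $H$ in $\mathbb Z^\ell$ such that*
$$
b_gb_h=q^{m}\sum_\nu c_{\lambda\mu}^{\nu}\,b_{g+h-\iota(\lambda+\mu-\nu)},
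$$
*where $c_{\lambda\mu}^\nu$ is the multiplicity of $V_\nu$ in $V_\lambda\otimes V_\mu$.* Multiplicative pairs are the case of trivial $H$. In general the product is computed by Littelmann's path model for $H$.

Nothing is assumed about $b_g^2$ or $b_h^2$, so the factors themselves need not generate a symmetric tensor category. We construct $H$ from the morphisms between products instead. Sections 1 and 2 collect facts on R-matrices, sections 3 and 4 construct the group, and section 5 proves the formula. The last section contains examples.

## 1. Notation

Fix a quiver for $\mathfrak g$, with $h_{ij}$ arrows from $i$ to $j$. Let $\mathsf R(\beta)$ be the quiver Hecke algebra over $\mathbb C$ with $Q_{ij}(u,v)=(v-u)^{h_{ij}}(u-v)^{h_{ji}}$ for $i\ne j$. We use the conventions of [KK]. Let $\mathcal C_w$ be the category of graded modules which categorifies $A_q(\mathfrak n(w))$, and let $\mathcal C$ be its localization at the frozen modules.

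We allow grading shifts $q^s$ with $s\in\frac12\mathbb Z$. For modules of weights $\beta,\gamma$ we put $X\otimes Y=q^{(\beta,\gamma)/2}X\circ Y$. This only rescales $\mathcal B^*$ by powers of $q$. We use the following known facts.

**(A)** [VV, Ro, KKOP1, KKOP2] The category $\mathcal C$ is abelian, of finite length and rigid. Its simple objects are the shifts $q^sL_g$ of self-dual objects $L_g$, $g\in\mathbb Z^\ell$. The classes $b_g=[L_g]$ with $L_g\in\mathcal C_w$ form $\mathcal B^*$.

We call $g$ the *label* and $s$ the *degree* of $q^sL_g$. Simple objects have degree $0$ unless a shift is written. The duals $X^\vee$ and ${}^\vee X$ are normalized by
$$
\mathrm{Hom}(X^\vee\otimes A,B)=\mathrm{Hom}(A,X\otimes B),\qquad \mathrm{Hom}(A\otimes X,B)=\mathrm{Hom}(A,B\otimes X^\vee),\qquad ({}^\vee X)^\vee=X .
$$

**(B)** [KK, Q] Let $x_1,\dots,x_\ell$ be the quantum minors attached to a reduced decomposition of $w$. Then $b_g$ is $x^g$ plus a positive combination of monomials $x^k$ with $k\prec g$. Here $k\preceq g$ means $k-g\in\tilde B\,\mathbb N^{m}$, where $\tilde B$ is the exchange matrix, which is injective. For a skew-symmetric form $\omega$ one has
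$$
b_gb_h=q^{-\omega(g,h)/2}b_{g+h}+\sum_{k\prec g+h}c_{gh}^k\,b_k,\qquad c_{gh}^k\in\mathbb N[q^{\pm1/2}].\tag{1}
$$
The product $b_hb_g$ is obtained by replacing $q$ by $q^{-1}$.

Let $|X|$ be the value of $[X]$ at $q=x_1=\dots=x_\ell=1$. It is additive and multiplicative, and $|X|\ge1$ for $X\neq0$.

**(C)** [VV] A non-split extension with quotient $q^sL$ and subobject $q^{s'}L'$ has $s'>s$. Thus the constituents of lowest degree of an object form a semisimple quotient, and those of highest degree form a semisimple subobject.

**(D)** [KKK, KKKO, KKOP3] Every object has an affinization $X_z$, free over $\mathbb C[z]$ with $\deg z=2$. The functor $X\mapsto X_z$ is exact and monoidal. There are R-matrices
$$
R_{X,Y}:X_z\otimes Y\longrightarrow Y\otimes X_z ,
$$
which are isomorphisms once $z$ is inverted. They are natural and multiplicative in each variable. These structures extend from $\mathcal C_w$ to $\mathcal C$, since the frozen modules and their affinizations become invertible.

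We normalize $R_{X,Y}$ to have degree $0$, by a power of $z^{1/2}$ which is bilinear in the weights. For simple $X,Y$, the composite $R_{Y,X}(-z)R_{X,Y}(z)$ is a scalar. It equals $1$ if one of the two weights is zero.

Let $\Lambda(X,Y)$ be twice the order of the pole of $R_{X,Y}$ at $z=0$, and let $r_{X,Y}$ be the leading coefficient. For simple objects and a constituent $K$ of $X\otimes Y$, (D) gives
$$
\begin{gathered}
\Lambda(K,Z)\le\Lambda(X,Z)+\Lambda(Y,Z),\qquad \Lambda(Z,K)\le\Lambda(Z,X)+\Lambda(Z,Y),\\
\Lambda(X^\vee,Y)=\Lambda(Y,X).
\end{gathered}\tag{2}
$$

## 2. R-matrices and semi-multiplicative elements

The first statement is a form of the Jantzen conjecture of Fujita and Hernandez [FH]. See [Dr] for type A and [JL] for quantum loop algebras. We prove the version that we need. The *multiplicity module* of $K$ is the value of $\mathrm{HOM}(P_K,-)$, where $P_K$ is the projective cover of $K$.

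**Proposition 1.** *Let $L,L',K\in\mathcal C_w$ be simple. The multiplicity modules of $K$ in $L_z\otimes L'$ and $L'\otimes L_z$ have $\mathbb C[z]$-bases $e_i$ and $e_i'$, of degrees $s_i$ and $-s_i$, such that $R_{L,L'}e_i=z^{s_i}e_i'$.*

*Proof.* Let $T=\mathbb C^*$ act on a vector space $E=E^0\oplus E^+\oplus E^-$ with weights $0,1,-1$. Put $Z^\pm=E^0\oplus E^\pm$. Let $p:E\to E/\!/T$ be the quotient map, so that $p^{-1}(E^0)=Z^+\cup Z^-$. Let $p^T_*$ be the direct image from $[E/T]$. We use mixed Hodge modules, through finite-dimensional approximations of $BT$.

Fix a simple perverse sheaf $\mathcal S$ on $E^0$ and an equivariant perverse sheaf $\mathcal F$ on $E$, pure of weight $0$. For a closed subset $i:Z\to E$ put $\mathcal F_Z=i_*i^!\mathcal F$. Let $G$ and $A^\pm$ be the multiplicity spaces of $\mathcal S$ in the perverse cohomology of $p_*^T\mathcal F$ and $p_*^T\mathcal F_{Z^\pm}$. They are graded modules over $H^*(BT)=\mathbb C[z]$.

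The complexes $p_*^T\mathcal F_{Z^\pm}$ are the two hyperbolic restrictions of $\mathcal F$. They are pure by [Br], so $A^\pm$ is free. The cone of $p_*^T\mathcal F_{Z^\pm}\to p_*^T\mathcal F$ is a direct image from $(E\setminus Z^\pm)/T$, which is projective over $E/\!/T$. Hence this cone is pure and bounded. It follows that $p_*^T\mathcal F$ is pure, and that $A^\pm$ is a submodule of $G$ of finite codimension.

We claim that $G=A^++A^-$. By the decomposition theorem, the summands of ${}^pH^jp_*^T\mathcal F$ supported on $E^0$ lie in the image of ${}^pH^jp_*^T\mathcal F_{Z^+\cup Z^-}$. In the Mayer–Vietoris sequence, the obstruction to lifting them to $Z^+$ and $Z^-$ lies in ${}^pH^{j+1}p_*^T\mathcal F_{E^0}$. This has weights at least $j+1$, whereas the summands have weight $j$. The claim follows.

Since $p$ is affine, $p_*\mathcal F$ lies in perverse degrees $\le0$. The Gysin sequence then shows that $G$ is generated in degrees $\le0$. Apply this to $E\times\mathbb C^{n}$, with weight $\pm1$ on $\mathbb C^n$, and to $\mathcal F\boxtimes\mathbb C[n]$. We obtain, inside $G[z^{-1}]$:
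$$
A^++z^aA^-\ \text{ is generated in degrees }\le a,\quad\text{for every }a\in\mathbb Z .
$$

Choose a homogeneous basis $e_i$ of $A^+$, of degrees $s_i$, such that the $z^{m_i}e_i$ form a basis of $A^-$. Taking $a=-m_i$ gives $s_i\le-m_i$. Suppose that $\mathcal F$ and $\mathcal S$ are self-dual. Then the two hyperbolic restrictions are dual to each other [Br], so $\sum(s_i+2m_i)=-\sum s_i$. Therefore $m_i=-s_i$ for all $i$.

Now let $L,L'$ have weights $\beta,\gamma$. Let $E$ be the representation space of the quiver in dimension $\beta+\gamma$, and let $T$ scale the summand of dimension $\beta$. By [VV], $\mathsf R(\beta)$ is the equivariant Ext-algebra of Lusztig's complex $\mathcal L_\beta$. Take $\mathcal S=IC_L\boxtimes IC_{L'}$.

The hyperbolic restrictions of $\mathcal L_{\beta+\gamma}$ are sums of shifted summands of $\mathcal L_\beta\boxtimes\mathcal L_\gamma$. They are right adjoint to induction in the two orders. The complex $\mathcal L_\beta\boxtimes\mathcal L_\gamma$ has multiplicity space $L_z\boxtimes L'$. So for $\mathcal F=\mathcal L_{\beta+\gamma}$, the modules $A^\pm$ are $L_z\circ L'$ and $L'\circ L_z$, up to shifts.

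After inverting $z$, a homogeneous isomorphism between these modules is unique up to a scalar and a power of $z$. Indeed, $L_z\boxtimes L'$ is a generalized eigenspace of the polynomial generators of $\mathsf R(\beta+\gamma)$, and it generates. So the identification in $G[z^{-1}]$ is such a multiple of $R_{L,L'}$. The summand $\mathcal F=IC_K$ now gives the assertion. $\bullet$

Multiplication by frozen modules extends the following consequence to $\mathcal C$.

**Corollary 2.** *Let $L,L'\in\mathcal C$ be simple.*

(i) *The lowest and highest degrees in $L\otimes L'$ are $-\Lambda(L,L')/2$ and $\Lambda(L',L)/2$. The image of $r_{L,L'}$ is the part of lowest degree.*

(ii) *Consider a quotient by a Serre subcategory stable under shifts, in which only constituents of degree $0$ of $L\otimes L'$ survive. There $R_{L,L'}$ is regular and invertible at $z=0$.*

In particular, $b_g$ and $b_h$ are semi-multiplicative if and only if $\Lambda(L_g,L_h)+\Lambda(L_h,L_g)=0$. In that case $\Lambda(L_g,L_h)=\omega(g,h)$, and $L_g\otimes L_h$ is semisimple.

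We also have to control one sign.

**Lemma 3.** *For $K=L_g\in\mathcal C_w$, the R-matrix $R_{K,K}$ acts at $z=0$ on the constituent $L_{2g}$ by a sign $\sigma(K)$. If $q^sK$ is a constituent of $L\otimes L'$, then $\sigma(K)=(-1)^{s+c}\sigma(L)\sigma(L')$, where $c\in\frac12\mathbb Z$ depends only on the weights of $L$ and $L'$.*

*Proof.* Fix a sequence $i_1,i_2,\dots$ in which every vertex occurs infinitely often. Let $\mathbf i=i_1^{a_1}i_2^{a_2}\cdots$ be the word of $K$ with lexicographically maximal exponents. Its word space is irreducible over the corresponding product of nil Hecke algebras [KL]. So it contains a vector $u$, unique up to a scalar, which is killed by the polynomial generators. This vector has degree $\sum\binom{a_s}2$.

The word $i_1^{2a_1}i_2^{2a_2}\cdots$ occurs in exactly one constituent of $K\circ K$. This constituent is $L_{2g}$, because doubling the string datum doubles the Lusztig datum [Ki].

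Let $y$ be the shuffle which puts the $s$-th block of the second factor directly after the $s$-th block of the first. By maximality, only shuffles $\ge y$ produce the doubled word. Let $U\in K_z\circ K$ and $U'\in K\circ K_z$ be the vectors $\tau_y(u\boxtimes u)$.

The intertwiner $\varphi_k$ equals $\tau_k(x_k-x_{k+1})+1$ on equal colours and $\tau_k$ otherwise. Hence $\varphi_y(u\boxtimes u)$ is $z^eU$ in the first module and $(-z)^eU'$ in the second. Here $e$ counts the crossings of equal colours in $y$.

The permutation which exchanges the two factors is the reduced product $y^{-1}ty$, where $t$ exchanges each pair of blocks. The unnormalized R-matrix therefore sends $U$ to
$$
z^{-e}\varphi_y\varphi_{y^{-1}}\varphi_t\varphi_y(u\boxtimes u)=(-1)^e\prod_{s>s',\ i_s\ne i_{s'}}Q_{i_si_{s'}}(z,0)^{a_sa_{s'}}\ \varphi_tU' .
$$
Moreover $\varphi_tU'\equiv U'$ modulo $z$. Thus $\sigma(K)=(-1)^{e+\rho(\mathbf i)}$, where $\rho(j_1\cdots j_n)=\sum_{k>l}h_{j_kj_l}$. If $K$ has weight $\sum n_i\alpha_i$, then $e=\sum\binom{n_i}2-\deg u$.

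The generators of $\mathsf R(\beta)$ preserve the parity of $\deg+\rho$. So this parity is constant on a simple module, and also on $L\circ L'$, which is generated by $L\boxtimes L'$. The formula follows. $\bullet$

## 3. Links and deep modules

Fix subsets $S,S'\subset\mathcal B^*$ such that every element of $S$ is semi-multiplicative with every element of $S'$. Let $\mathcal X$ and $\mathcal Y$ be the sets of simple modules which occur in monomials in $S$ and in $S'$. Both contain $\mathbf 1$.

By (2), every $X\in\mathcal X$ is semi-multiplicative with every $Y\in\mathcal Y$. We tacitly shift $X\otimes Y$ into degree $0$. Call $X,X'\in\mathcal X$ *companions* if they have the same weight and $\Lambda(X,Y)=\Lambda(X',Y)$ for all $Y\in\mathcal Y$. Define companions in $\mathcal Y$ in the same way. By (2) again, all constituents of a product of elements of $\mathcal X$ are companions, and likewise for $\mathcal Y$.

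A simple object $W$ of weight zero is *neutral* if $\Lambda(W,Z)\le0$ for all $Z\in\mathcal X\cup\mathcal Y$. When $R_{W,Z}$ is regular, let $W*Z$ be the image of
$$
R_{W,Z}(0):W\otimes Z\to Z\otimes W .
$$
For simple $Z$ this is the part of degree $0$ on either side. The other constituents have positive degree in $W\otimes Z$ and negative degree in $Z\otimes W$. Naturality shows that $*$ takes subquotients in either variable to subquotients.

**Definition 4.** A neutral object $W$ is a *link* if $W*X$ contains a companion of $X$ for some $X\in\mathcal X$, and $W*Y$ contains a companion of $Y$ for some $Y\in\mathcal Y$.

By (2), a link has $\Lambda(W,Z)=0$ for all $Z\in\mathcal X\cup\mathcal Y$. In particular $W*Z\ne0$.

**Lemma 5.** *Let $X,X'\in\mathcal X$ and $Y,Y'\in\mathcal Y$ be pairs of companions. Then $\delta\otimes a\mapsto(1\otimes a)(\delta\otimes1)$ is an isomorphism*
$$
\bigoplus_{W\ \mathrm{link}}\mathrm{Hom}(X',X\otimes W)\otimes\mathrm{Hom}(W\otimes Y,Y')\longrightarrow\mathrm{Hom}(X'\otimes Y,X\otimes Y').
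$$

*Proof.* The right side is $\mathrm{Hom}(X^\vee\otimes X',Y'\otimes Y^\vee)$. Let $I$ be the image of such a morphism. Its constituents are neutral by (2).

A simple subobject $q^sW$ of $I$ gives a nonzero map $q^sW\otimes Y\to Y'$, so $s\le0$. A simple quotient $q^sW$ gives a nonzero map $X'\to X\otimes q^sW$, so $s\ge0$. By (C), $I$ is semisimple of degree $0$, and its summands are links.

Finally, for any objects $A,B$ of $\mathcal C$, composition embeds $\bigoplus_W\mathrm{Hom}(A,W)\otimes\mathrm{Hom}(W,B)$ in $\mathrm{Hom}(A,B)$. $\bullet$

Fix a finite set $F$ of links. Call every $Y\in\mathcal Y$ *$0$-deep*. Call $Y$ *$(j+1)$-deep* if, for each $W\in F$, all constituents of $W*Y$ are $j$-deep companions of $Y$. The same definition applies to $\mathcal X$.

**Lemma 6.** *For every $j$, both $\mathcal X$ and $\mathcal Y$ contain $j$-deep modules.*

*Proof.* We treat $\mathcal Y$. For each $W\in F$ choose companions $Y_W,Y'_W$ and a nonzero map $a:W\otimes Y_W\to Y_W'$. Its adjoint embeds $W$ in $Y'_W\otimes Y_W^\vee$.

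Consider products $Z=Z_1\otimes\dots\otimes Z_n$ of elements of $\mathcal Y$ in which each $Y_W$ is a factor at least $k$ times. Let $\delta_j(k)$ be the supremum, over such $Z$, of the proportion of $|Z|$ contributed by constituents which are not $j$-deep. We show by induction on $j$ that $\delta_j(k)\to0$ as $k\to\infty$. Clearly $\delta_0=0$.

Fix $W$ and mark $m\le k$ factors equal to $Y_W$. Put $Z_{\le t}=Z_1\otimes\dots\otimes Z_t$. We define subobjects $I_t\subset W*Z_{\le t}\subset Z_{\le t}\otimes W$, starting from $I_0=W$.

- If $Z_{t+1}$ is unmarked, $I_{t+1}$ is the image of $I_t\otimes Z_{t+1}$ under $1\otimes R_{W,Z_{t+1}}(0)$.
- If $Z_{t+1}$ is marked, $I_{t+1}$ is the image under the same map of the kernel of $1\otimes a:I_t\otimes Y_W\to Z_{\le t}\otimes Y_W'$.

In the second case let $J$ be the image of $1\otimes a$. Then $I_t$ embeds in $J\otimes Y_W^\vee$, so $|J|\ge|I_t|/|Y_W^\vee|$. It follows that
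$$
|I_n|\le\theta^m\,|W|\,|Z|,\qquad\text{where }\ \theta=1-\frac1{|Y_W|\,|Y_W^\vee|}<1 .
$$

By construction, the class of $(W*Z)/I_n$ is bounded by the sum of the classes of the $m$ products obtained from $Z$ by replacing one marked factor by $Y_W'$. Their constituents are companions of those of $Z$.

Call a constituent of $W*Z$ *bad* if it is not a $j$-deep companion of the constituents of $Z$. The bad constituents contribute at most $C(\theta^m+m\,\delta_j(k-1))|Z|$, where $C$ is independent of $Z$, $m$ and $k$.

On the other hand, $\sum_Y[W*Y]\le[W*Z]$, where $Y$ runs through the composition factors of $Z$. A constituent $Y'$ of $W*Y$ is a quotient of $W\otimes Y$. So $Y$ embeds in ${}^\vee W\otimes Y'$, and $|Y'|\ge|Y|/|{}^\vee W|$. Summing over $F$, and taking the largest $\theta$, we get
$$
\delta_{j+1}(k)\le C'\big(\theta^m+m\,\delta_j(k-1)\big).
$$
Let first $k$ and then $m$ tend to infinity. $\bullet$

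From now on, *deep* means $2$-deep for the finitely many links under discussion.

**Lemma 7.** *Let $W$ be neutral, and suppose that $W*X$ consists of companions of $X\in\mathcal X$. Then for every $Y\in\mathcal Y$ the natural map*
$$
(W*X)\otimes Y\to X\otimes W\otimes Y\to X\otimes(W*Y)
$$
*is injective. It is bijective if $W*Y$ consists of companions of $Y$.*

*Proof.* The map $R_{W,X\otimes Y}(0)$ factors as
$$
W\otimes X\otimes Y\twoheadrightarrow(W*X)\otimes Y\to X\otimes(W*Y)\hookrightarrow X\otimes Y\otimes W .
$$
Since $X\otimes Y$ is semisimple, the image of the composite is the whole part of degree $0$. The second object lies in degree $0$, so the middle arrow is injective. If the third object also lies in degree $0$, the arrow is surjective. $\bullet$

For a simple object $Z$, let $\phi_Z$ be the function $\Lambda(Z,-)$ on $\mathcal X$. For $\phi:\mathcal X\to\mathbb Z$, let $\mathcal C_\phi$ be the Serre subcategory generated by the $Z$ with $\phi_Z\le\phi$, modulo the $Z$ with $\phi_Z\ne\phi$. By (2),
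$$
\overline{\mathcal C}=\bigoplus_\phi\mathcal C_\phi
$$
is an abelian monoidal category with exact tensor product. Affinizations and R-matrices descend to it.

We regard a simple object $Z$ as an object of $\mathcal C_{\phi_Z}$. Thus a constituent $K$ of $Z\otimes Z'$ *survives* in $\overline{\mathcal C}$ exactly when $\phi_K=\phi_Z+\phi_{Z'}$.

**Proposition 8.** *Let $W,W_1,W_2$ be links, and let $X\in\mathcal X$ and $Y,Y'\in\mathcal Y$.*

(i) *All constituents of $Y\otimes Y'$ and of $X\otimes Y$ survive.*

(ii) *The surviving constituents of $W_1\otimes W_2$ are links of degree $0$.*

(iii) *The surviving constituents of $W\otimes Y$ have degree $0$. If $Y$ is deep, then $W\otimes Y\cong W*Y$ in $\overline{\mathcal C}$.*

*Proof.* (i) The first case has already been noted. A constituent $K$ of $X\otimes Y$ is a quotient, so $X$ embeds in $K\otimes Y^\vee$. Since $\phi_{Y^\vee}=-\phi_Y$, we get $\phi_X\le\phi_K-\phi_Y$. The opposite inequality is (2).

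(ii) Let $X$ be deep. The object $(W_1\otimes W_2)*X$ is a quotient of $W_1\otimes(W_2*X)$, whose degrees are $\ge0$. It is also a subobject of $(W_1*X)\otimes W_2$, whose degrees are $\le0$. So it is a quotient of $W_1*(W_2*X)$, and consists of companions of $X$ in degree $0$. The same holds for deep $Y$.

Let $q^sW$ be a surviving constituent of $W_1\otimes W_2$. Then $W$ is neutral and $W*X\ne0$. Hence $s=0$, and $W*X$ consists of companions of $X$. By Lemma 7, $W*Y\neq0$. For deep $Y$ it consists of companions of $Y$, so $W$ is a link.

(iii) Let $X$ be deep. The value at $z=0$ of $z^{\Lambda(Y,X)/2}R_{W\otimes Y,X}$ has image $(W*X)\otimes Y$. As a quotient of $W\otimes Y\otimes X$, this image lies in the single degree $-\Lambda(Y,X)/2$.

If $q^sZ$ is a surviving constituent of $W\otimes Y$, the image of $r_{Z,X}$ gives a nonzero subquotient of degree $s-\Lambda(Y,X)/2$. So $s=0$. The last assertion holds because companions of $Y$ survive. $\bullet$

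## 4. The group

Let $W$ be a link. Let $Z,Z'\in\mathcal C_w$ be simple, with $Z'$ occurring in degree $0$ in $W\otimes Z$. Write $W$ as a shift of $C^{-1}\otimes W'$, where $C$ is frozen and $W'\in\mathcal C_w$.

Applying Lemma 3 to $W'\otimes Z$ and $C\otimes Z'$ shows that $\sigma(Z')/\sigma(Z)$ depends only on $W$. Call $W$ *even* if this sign is $1$. The sign is multiplicative on products of links, as one sees by acting on a deep module.

Let $\mathcal U\subset\overline{\mathcal C}$ be the category of finite direct sums of even links. By Proposition 8, (C) and Corollary 2, it is a semisimple symmetric monoidal category, with symmetry $c=R(0)$. In the same way $R(0)$ gives natural isomorphisms $V\otimes Y\cong Y\otimes V$ in $\overline{\mathcal C}$, for $V\in\mathcal U$ and $Y\in\mathcal Y$.

From now on all classes are taken at $q=1$, in the field $\mathbb Q(x_1,\dots,x_\ell)$. By Lemma 7,
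$$
\chi(V)=\frac{[V*Y]}{[Y]}=\frac{[V*X]}{[X]}\qquad(X,Y\text{ deep})
$$
does not depend on $X$ or $Y$. Proposition 8 shows that $\chi$ is a ring homomorphism on $K(\mathcal U)$.

Suppose that all constituents of $Z,Z'\in\overline{\mathcal C}$ occur in products $X\otimes Y$. Then
$$
Z\otimes V\cong Z'\otimes V'\quad\Longrightarrow\quad[Z]\,\chi(V)=[Z']\,\chi(V').\tag{3}
$$
To see this, tensor on the right with a deep module and use Proposition 8.

**Lemma 9.** *The category $\mathcal U$ is rigid.*

*Proof.* Let $W\in\mathcal U$ be simple and let $X,Y$ be deep. Expand the inverse of the isomorphism in Lemma 7 by means of Lemma 5.

We find that the identity of $(W*X)\otimes Y$ corresponds to a morphism $(W*X)^\vee\otimes(W*X)\to Y\otimes Y^\vee$ which factors through a sum of objects $W'\otimes W$, with $W'$ a link. The image of this morphism is $\mathbf 1$. So $\mathbf 1$ is a summand of some $W'\otimes W$ in $\overline{\mathcal C}$, and this $W'$ is even.

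The rest is an argument of Etingof and Penneys [EP]. Choose $i:\mathbf 1\to W\otimes W'$ and $e:W'\otimes W\to\mathbf 1$ with $e\,c\,i=1$. The two zigzag composites are the same scalar $\zeta$. If $\zeta\ne0$, then $W'$ is dual to $W$.

Closing up an endomorphism of $W^{\otimes n}$ with $i$ and $ec$ defines a linear form. Its value on a permutation with $k$ cycles is $\zeta^{n-k}$. If $\zeta=0$, the $n!$ permutations are therefore linearly independent. This is impossible for large $n$, since $\dim\mathrm{End}(W^{\otimes n})\le|W|^{2n}$. $\bullet$

Fix a linear form $\deg:\mathbb Z^\ell\to\mathbb Z$ which is strictly increasing for $\prec$. For $V\ne0$, the top homogeneous component of $\chi(V)$ is a Laurent polynomial $\sum m_ux^u$ with positive coefficients. Let $\psi^j$ be the Adams operations of the $\lambda$-ring $K(\mathcal U)$.

**Lemma 10.** *The top component of $\chi(\psi^jV)$ is $\sum m_ux^{ju}$.*

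*Proof.* Let $Y=L_y$ be deep. In $\overline{\mathcal C}$ we have $V^{\otimes j}\otimes Y^{\otimes j}\cong(V*Y)^{\otimes j}$. The element $\chi(\psi^jV)[Y]^j$ is the class of this object, weighted by the trace of a $j$-cycle acting on $V^{\otimes j}$.

Consider the constituents whose labels maximize $\deg$. By (3), on the left they all come from $V^{\otimes j}\otimes L_{jy}$. On the right they are the leading terms of the $j$-fold products of top summands $Y'$ of $V*Y$.

The R-matrix of two adjacent factors $V*Y$ is the product of the R-matrices of the two factors $V$ and of the two factors $Y$. On these constituents the last one is the scalar $\sigma(Y)$.

So a transposition permutes the leading terms according to its action on $j$-tuples. On a constant tuple it acts by $\sigma(Y')/\sigma(Y)=1$. Only constant tuples contribute to the trace of a $j$-cycle. $\bullet$

**Proposition 11.** *Every finitely generated rigid tensor subcategory of $\mathcal U$ is the representation category of a reductive group.*

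*Proof.* By Deligne's criterion [De, Théorème 7.1], it suffices to show that each $V$ has a vanishing exterior power. Suppose that some $V$ has none, and let $d_k$ be the degree of $\chi(\Lambda^kV)$.

The sequence $d_k$ is concave, because $\Lambda^{k-1}V\otimes\Lambda^{k+1}V$ is a summand of $(\Lambda^kV)^{\otimes2}$. Since $\mathbf 1$ is a summand of $\Lambda^kV\otimes(V^*)^{\otimes k}$, we also have $d_k\ge-k\deg\chi(V^*)$. The $d_k$ are integers, so there are $a,\gamma,k_0$ with $d_k\le a+k\gamma$, and equality holds exactly for $k\ge k_0$.

Let $c_k>0$ be the sum of the coefficients of the top component of $\chi(\Lambda^kV)$. Put $f(t)=\sum_{k\ge k_0}c_k(-t)^k$. In any $\lambda$-ring, the series $E(t)=\sum[\Lambda^kV](-t)^k$ satisfies
$$
\prod_{\xi^j=1}E(\xi t)=(\psi^jE)(t^j).
$$
Apply $\chi$, give $t$ the degree $-\gamma$, and take top components. By Lemma 10, $\prod_{\xi^j=1}f(\xi t)=f(t^j)$ for all $j$.

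Write $f$ as a monomial times $\exp(-\sum p_mt^m/m)$. The identity says that $p_{jm}=p_m$. So $f$ is a monomial times $(1-t)^{p_1}$. The coefficients of such a series are eventually zero or of constant sign, whereas those of $f$ alternate. This is a contradiction.

The group is reductive because the category is semisimple. $\bullet$

**Proposition 12.** *These groups are connected.*

*Proof.* For an object $V$, let $\kappa_V\in\mathrm{Ext}^1(V,q^2V)$ be the class of $V_t/t^2V_t$. It is natural in $V$, and
$$
\kappa_{V\otimes V'}=\kappa_1+\kappa_2,\qquad\text{where }\kappa_1=\kappa_V\otimes1,\quad\kappa_2=1\otimes\kappa_{V'} .
$$
On $\mathcal U$ the R-matrices are regular. Reducing them modulo $z^2$ shows that the symmetry $c$ exchanges $\kappa_1$ and $\kappa_2$.

Let $A\in\mathcal U$ be the algebra of functions on the component group. Let $m$ be its multiplication and $e:\mathbf 1\to A\otimes A$ its separability idempotent. Since $mc=m$ and $ce=e$, we have $m\kappa_1e=m\kappa_2e$. The sum of these two classes is $me\,\kappa_{\mathbf 1}=0$, so both vanish.

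The map $\Delta=(1\otimes m)(e\otimes1)=(m\otimes1)(1\otimes e)$ satisfies $m\Delta=1$. By associativity, $m\kappa_1\Delta=m\big((m\kappa_1e)\otimes1\big)=0$, and similarly $m\kappa_2\Delta=0$. Hence
$$
\kappa_A=m(\kappa_1+\kappa_2)\Delta=0 .
$$

Let $W=L_u$ be a summand of $A$. The extension $W_t/t^2W_t$ splits in $\overline{\mathcal C}$. Both its constituents survive, so it splits in $\mathcal C$.

As $W$ has weight zero, the R-matrix of this extension with a simple object $Z$ is $R_{W,Z}(z+t)$ modulo $t^2$. If $\Lambda(W,Z)\ne0$, the linear term in $t$ has a pole of larger order than $R_{W,Z}$. This cannot happen for a split extension. So $\Lambda(W,Z)=0$ for all simple $Z$, and then also $\Lambda(Z,W)=\Lambda(W,{}^\vee Z)=0$.

By (2) and Corollary 2, every constituent of $W^{\otimes k}$ now survives. In particular $L_{ku}$ does. But a finite group has only finitely many irreducible representations, so $u=0$. Thus $A$ is trivial. $\bullet$

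## 5. The Littlewood–Richardson rule and the dual canonical basis

Recall that every element of $S$ is semi-multiplicative with every element of $S'$. Let $P$ and $P'$ be the sets of labels of $\mathcal X$ and $\mathcal Y$. They index the smallest subalgebras which are spanned by basis elements and contain $S$ and $S'$. These subalgebras need not be $q$-commutative.

**Theorem 13.** *There exist a simply connected semisimple group $H$, an injective homomorphism $\iota$ from its root lattice to $\mathbb ZP\cap\mathbb ZP'$, and dominant weights $\lambda(g)$ for $g\in P$ and $\mu(h)$ for $h\in P'$, such that for all $g\in P$ and $h\in P'$*
$$
b_gb_h=q^{-\omega(g,h)/2}\sum_\nu c_{\lambda(g)\mu(h)}^{\ \nu}\ b_{g+h-\iota(\lambda(g)+\mu(h)-\nu)} .
$$

*Proof.* Let $\mathcal U'=\mathrm{Rep}\,H'$ be a finitely generated rigid tensor subcategory of $\mathcal U$. By section 4, $H'$ is connected and reductive. It has a finite cover $\tilde H=H\times T$, with $H$ simply connected semisimple and $T$ a torus.

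*The map $\iota$.* Choose an additive total order on $\mathbb Z^\ell$ refining $\prec$, and let $v$ denote the leading exponent. For a dominant weight $\eta$ of $H'$ put $\iota(\eta)=v(\chi(V_\eta))$. Leading coefficients are positive, so $v(\chi(V))$ is the maximum of $\iota$ over the constituents of $V$.

Let $\eta'\le\eta$ be dominant. If $\kappa$ is far from the walls, every constituent of $V_{\eta'}\otimes V_\kappa$ occurs in $V_\eta\otimes V_\kappa$. Hence $\iota(\eta')\le\iota(\eta)$.

Therefore the maximum for a tensor product is attained on its Cartan component. So $\iota$ is additive, and extends to the weight lattice of $H'$. The two expressions for $\chi$ show that it takes values in $\mathbb ZP\cap\mathbb ZP'$.

*The weights.* For $Z\in\mathcal X\cup\mathcal Y$, let $\mathcal A_Z$ be the internal endomorphism algebra [Os], defined by
$$
\mathrm{Hom}_{H'}(V,\mathcal A_Z)=\mathrm{Hom}_{\overline{\mathcal C}}(Z\otimes V,Z).
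$$
If a link $W$ occurs in $\mathcal A_Z$, then $Z$ occurs in $W*Z$, so $W$ embeds in $Z\otimes Z^\vee$. Thus $\mathcal A_Z$ is finite-dimensional.

Since $Z$ is simple, a nonzero $H'$-stable ideal $J$ satisfies $ZJ=Z$, and so is not nilpotent. Hence $\mathcal A_Z$ is semisimple. Its invariants are the scalars and $H'$ is connected. It follows that $\mathcal A_Z=\mathrm{End}(V^*)$ for an irreducible representation $V$ of $H$. For $Z=L_g\in\mathcal X$ we call its highest weight $\lambda(g)$, and for $Z=L_h\in\mathcal Y$ we call it $\mu(h)$.

More generally, let $Z\ne0$ be a right $\mathrm{End}(V^*)$-module in $\overline{\mathcal C}$. Here $V$ is a representation of $\tilde H$ on which the kernel of $\tilde H\to H'$ acts by a character. For representations $V'$ with the same character, put
$$
\Phi_Z(V')=Z\otimes_{\mathrm{End}(V^*)}(V^*\otimes V').
$$
Then $\Phi_Z(V)=Z$, and $\Phi_Z(V'\otimes U)=\Phi_Z(V')\otimes U$ for $U\in\mathcal U'$. The functor $\Phi_Z$ is faithful, because $V$ is a summand of some $V'\otimes U$ whenever $V'\neq0$.

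If $V_\kappa$ has the inverse character, we obtain
$$
\Phi_Z(V')\otimes(V\otimes V_\kappa)\cong Z\otimes(V'\otimes V_\kappa).\tag{4}
$$

*Injectivity of $\iota$.* Let $\eta\ne\eta'$ be dominant weights of $H'$. Let $Y=L_y$ be deep for $V_\eta$ and $V_{\eta'}$, and put $\mu=\mu(y)$.

By the definition of $\mathcal A_Y$, the functor $\Phi_Y$ is fully faithful. The object $\Phi_Y(V_\mu\otimes V_\eta)\cong V_\eta*Y$ is a sum of modules in $\mathcal Y$, and likewise for $\eta'$. So $\Phi_Y(V_{\mu+\eta})$ and $\Phi_Y(V_{\mu+\eta'})$ are non-isomorphic modules in $\mathcal Y$.

By (3) and (4), their labels are $y+\iota(\eta)$ and $y+\iota(\eta')$. Hence $\iota$ is injective. We also see that $\iota$ does not depend on the chosen total order.

Now choose $\mathcal U'$ so that the values $v(\chi(W))$ on its simple objects generate the same lattice as the values on all simple objects of $\mathcal U$. A larger finitely generated subcategory gives a surjection $H''\to H'$ of connected reductive groups. By injectivity, it is an isomorphism on weight lattices, and hence an isomorphism. So $\mathcal U'=\mathcal U$.

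*The product.* Let $X=L_g$, $Y=L_h$, $\lambda=\lambda(g)$ and $\mu=\mu(h)$. Since $\mathcal A_X$ commutes naturally with $Y$, the object $X\otimes Y$ is a right module over
$$
\mathcal A_X\otimes\mathcal A_Y=\mathrm{End}\big((V_\lambda\otimes V_\mu)^*\big).
$$
Therefore
$$
X\otimes Y\cong\bigoplus_\nu K_\nu^{\oplus c_{\lambda\mu}^\nu},\qquad K_\nu=\Phi_{X\otimes Y}(V_\nu)\ne0 .
$$
By Proposition 8 (i), this is also a decomposition of the semisimple module $X\otimes Y$ in $\mathcal C$.

The links which contribute to $\mathrm{End}(X\otimes Y)$ in Lemma 5 are even, because $Y$ occurs in $W*Y$. The Hom spaces in that lemma embed in those of $\overline{\mathcal C}$. Hence
$$
\dim\mathrm{End}(X\otimes Y)\le\sum_W[\mathcal A_X:W^*]\,[\mathcal A_Y:W]=\dim(\mathcal A_X\otimes\mathcal A_Y)^{H}=\sum_\nu(c_{\lambda\mu}^\nu)^2 .
$$
So the $K_\nu$ are simple and pairwise non-isomorphic.

Finally, (3) and (4) give
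$$
[K_\nu]\ \chi(V_\lambda\otimes V_\mu\otimes V_\kappa)=[X]\,[Y]\ \chi(V_\nu\otimes V_\kappa).
$$
Taking leading exponents, the label of $K_\nu$ is $g+h-\iota(\lambda+\mu-\nu)$. The power of $q$ is read off from (1). $\bullet$

**Corollary 14.** *Keep the notation of the theorem, and put $\lambda=\lambda(g)$ and $\mu=\mu(h)$.*

(i) *One has $b_gb_h=q^{-\omega(g,h)/2}\sum_\pi b_{g+h-\iota(\mu-\pi(1))}$, where $\pi$ runs through the $\lambda$-dominant L–S paths of shape $\mu$ for $H$.*

(ii) *The product $b_gb_h$ has a unique lowest term for $\prec$, and this term has multiplicity one.*

(iii) *If $\mathbb ZP\cap\mathbb ZP'$ contains no nonzero label of weight zero, then $b_g$ and $b_h$ are multiplicative.*

*Proof.* Part (i) is the decomposition rule of [Li].

For (ii), the tensor product $V_\lambda\otimes V_\mu$ has a smallest constituent, of multiplicity one [PRV]. The map $\iota$ is increasing for every total order refining $\prec$. Labels in the product differ by elements of the image of $\tilde B$, so it is increasing on them for $\prec$ itself.

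For (iii), the image of $\iota$ consists of labels of weight zero. So $H$ is trivial. $\bullet$

## 6. Examples

**Example 15.** Leclerc's imaginary vectors in types $A_5$ and $D_4$ have squares with exactly two terms [Le]. Let $b=[L]$ be any element with this property, and let $b'$ be semi-multiplicative with $b$. Take $S=\{b\}$ and $S'=\{b'\}$.

For a link $W$ put $m_W=[W*L:L]$. The injectivity in the proof of Lemma 5 holds for any simple objects. Applied to $L\otimes L$, it gives $\sum m_W^2\le\dim\mathrm{End}(L\otimes L)\le2$. So $\mathcal A_L=\mathrm{End}(V_\lambda^*)$ has at most one non-trivial constituent.

Hence either $\lambda=0$, or $H$ acts on $V_\lambda$ through the full group $SL(V_\lambda)$. In both cases $bb'$ is given by Pieri's rule. In particular it is multiplicity free.

**Example 16.** Let $\mathfrak g=\widehat{\mathfrak{sl}}_2$ and $w=(s_0s_1)^n$. By [CW, FF], the localized basis consists of the classes of the simple equivariant perverse coherent sheaves on the affine Grassmannian of $GL_n$.

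The sheaves supported at the base point multiply like the irreducible characters of $GL_n$. After multiplication by frozen variables, their classes lie in $\mathcal B^*$ and are pairwise semi-multiplicative. So every tensor product decomposition of type A occurs in Theorem 13.

**Remark 17.** We do not know whether factors of other types occur in $H$. The theorem does not cover products whose coefficients involve several powers of $q$. The proof uses that the Cartan matrix is symmetric.
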